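\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Length}{Length}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Degeneration of K\"ahler-Ricci solitons: a short proof]
{A short proof of the degeneration theorem for K\"ahler-Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tian and Zhang showed that compact shrinking K\"ahler-Ricci solitons
with bounded volumes and Futaki invariants subconverge to a space
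which is a smooth soliton away from a closed set of codimension at
least 4. We derive this from the classical codimension 2 theory of
Anderson and Cheeger-Colding by elementary arguments. No entropy,
Ricci flow or further estimates for harmonic splitting maps are
needed, and the volume bound is not used.
\end{abstract}

\maketitle

\section{Introduction}

Noncollapsed limits of manifolds with bounded Ricci curvature are
described by the theory of Anderson, Colding and Cheeger-Colding
\cite{An, Co, ChCo1, ChCo2}. Such a limit is a $C^{1,\alpha}$
Riemannian manifold outside a closed set of codimension at least 2.
Raising 2 to 4 is a separate problem. It was solved under integral
curvature bounds by Cheeger, Colding and Tian \cite{ChCoTi}, for
K\"ahler manifolds by Cheeger \cite{Ch} and independently by Tian,
and in general by Cheeger and Naber \cite{ChNa}.

For shrinking Ricci solitons, Z. L. Zhang \cite{Zh} obtained
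codimension 2, and Tian and Zhang \cite{TiZh} then obtained
codimension 4 in the K\"ahler case. Their proof adds three
substantial tools to the classical theory. The a priori bounds come
from Perelman's entropy, noncollapsing theorem and diameter estimate
\cite{Pe, SeTi}. The smooth convergence comes from pseudolocality.
The codimension comes from the estimates in \cite{ChCoTi} for
harmonic splitting maps and their level sets.

The theorem has since been extended. Its two hypotheses were shown to
hold automatically, by means of birational geometry, in \cite{PSS}
and \cite{GPSS}; see also \cite{ZhJ}. Wang and Zhu \cite{WaZh}
carried the method of \cite{ChCoTi} over to Bakry-\'Emery curvature.
Li, Li and Wang \cite{LLW} treated complete shrinkers with bounded
entropy, using elliptic regularity for the smooth convergence and
\cite{ChNa} for the codimension. Every proof known to us passes
through Perelman's entropy and through the slicing theory of either
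\cite{ChCoTi} or \cite{ChNa}.

This note gives a proof which uses none of the three tools. We call a
connected K\"ahler manifold $(M,g,J)$ a shrinking K\"ahler-Ricci
soliton with potential $u$ if
\begin{equation}\label{soliton}
\Ric+\Hess u=g.
\end{equation}
Since $\Ric$ and $g$ are $J$-invariant, this is equivalent to the
system $R_{i\bar j}+\nabla_i\nabla_{\bar j}u=g_{i\bar j}$,
$\nabla_i\nabla_ju=0$. In particular $\nabla u$ is holomorphic. When
$M$ is compact, the Futaki invariant of this vector field is, up to a
normalizing factor, $\mathrm{F}=\int_M|\nabla u|^2dv$.

\begin{theorem}\label{main}
Let $(M_i,g_i)$ be compact shrinking K\"ahler-Ricci solitons of
complex dimension $n$ whose Futaki invariants are bounded
independently of $i$. Then a subsequence converges in the
Gromov-Hausdorff sense to a compact path metric space $(Y,d)$, whose
singular set $\mathcal S$ is closed and has Hausdorff dimension at
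most $2n-4$. The complement $\mathcal R=Y\setminus\mathcal S$ carries
a smooth shrinking K\"ahler-Ricci soliton whose length metric is $d$.
The metrics, complex structures and normalized potentials converge
smoothly on $\mathcal R$.
\end{theorem}

Three remarks explain the statement and the proof.

\begin{remark}
This is \cite[Theorem 1.1]{TiZh} without the assumption
$c_1(M_i)^n\leq C$. Apart from textbook material, we quote only the
codimension 2 theory, which is also the starting point of
\cite{Zh, TiZh}. It is stated as Theorem \ref{structure} below.
\end{remark}

\begin{remark}
Two observations shorten the proof. First, the Futaki invariant
controls the mean of the potential, and a nonnegative function with
holomorphic gradient is at most $n+1$ times its mean. This gives all
the a priori bounds, with explicit constants. Second, to exclude a
codimension 2 singularity it is enough to fill a loop around it by
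\emph{some} surface of bounded area. Such a surface is provided by
distance functions and the coarea formula.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The conformal change in \S 2.3 is
due to Z. L. Zhang \cite{Zh}. Integrating the first Chern form over a
slice is the idea of Cheeger, Colding and Tian \cite{ChCoTi, Ch},
which \cite{TiZh} also follows. Slices built from smoothed distance
functions were used by Chen and Donaldson \cite[\S 2]{ChDo} to prove
lower bounds for curvature integrals; we add the area bound and apply
them to the Ricci form. The reduction of codimension 3 to a surface
of constant curvature is as in \cite{ChNa}, and the elliptic
bootstrap in \S 3.3 is as in \cite[\S 4]{LLW}. The inequality of
Lemma \ref{mean} is familiar in K-stability, cf. \cite{BHJ, BlJo},
although we have not seen it applied to this problem.
\end{remark}

The a priori estimates occupy \S 2. In \S 3 we exclude the cones of
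codimension 2 and 3 and complete the proof.

\section{Preliminaries about compact shrinking solitons}

In \S\S 2.1--2.3, $(M,g,J)$ is a compact shrinking K\"ahler-Ricci
soliton of complex dimension $n$ and volume $V$. Norms, the Laplacian
$\triangle$ and the scalar curvature $R$ are the Riemannian ones. Let
$\omega=g(J\cdot,\cdot)$ and $\rho=\Ric(J\cdot,\cdot)$, and write
$d^cf=\iota_{\nabla f}\omega=-df\circ J$. Then
$dd^c=2\sqrt{-1}\partial\bar\partial$ and
$\tr_\omega dd^cf=\triangle f$, where $\tr_\omega\omega=n$.

\subsection{Standard identities}

The trace of (\ref{soliton}) is $R+\triangle u=2n$. The Bianchi
identity gives $\nabla R=2\Ric(\nabla u)=\nabla(2u-|\nabla u|^2)$, so
we may add a constant to $u$ to arrange that
\begin{equation}\label{normal}
R+|\nabla u|^2=2u.
\end{equation}
We always use this normalization. Taking a divergence gives
$\triangle R=\langle\nabla R,\nabla u\rangle+2R-2|\Ric|^2$. Hence
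$R\geq0$ at a minimum point of $R$, cf. \cite{Iv}. Now (\ref{normal})
and $\int_MR\,dv=2nV$ yield
\begin{equation}\label{basic}
|\nabla u|^2\leq 2u,\qquad \frac1V\int_Mu\,dv=n+\frac{\mathrm F}{2V}.
\end{equation}
In terms of forms, (\ref{soliton}) reads
\begin{equation}\label{ricciform}
\rho=\omega-\tfrac12dd^cu.
\end{equation}
Thus $[\omega]=2\pi c_1(M)$. Since $c_1(M)^n$ is a positive integer,
\begin{equation}\label{volume}
V\geq(2\pi)^n/n!.
\end{equation}

\subsection{Bounding the potential by the Futaki invariant}

The next lemma uses only that $u\geq0$ and that $\nabla u$ is
holomorphic.

\begin{lemma}\label{mean}
We have $\displaystyle\max_Mu\leq\frac{n+1}{V}\int_Mu\,dv$.
\end{lemma}

\begin{proof}
Let $\sigma_t$ be the flow of $\nabla u$, and put
$\varphi_t=\int_0^tu\circ\sigma_s\,ds$ for $t>0$. The maps $\sigma_t$
are biholomorphic and $\mathcal L_{\nabla u}\omega=dd^cu$, so
$\sigma_t^*\omega=\omega+dd^c\varphi_t$. This form is positive, and
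therefore $n+\triangle\varphi_t>0$. Moreover
$\langle\nabla u,\nabla\varphi_t\rangle=u\circ\sigma_t-u$. An
integration by parts gives
$$0\leq\int_Mu\,(n+\triangle\varphi_t)\,dv
=(n+1)\int_Mu\,dv-\int_Mu\circ\sigma_t\,dv.$$
Integrating in $t$, we get
$\int_M\varphi_t\,dv\leq(n+1)t\int_Mu\,dv$.

Let $p$ be a maximum point of $u$. It is fixed by the flow, so
$\varphi_t(p)=t\max u$. Let $G$ be the Green function with pole $p$,
with a constant added so that $G\geq0$. Then
$$t\max u=\frac1V\int_M\varphi_t\,dv-\int_MG\,\triangle\varphi_t\,dv
\leq\frac{(n+1)t}{V}\int_Mu\,dv+n\int_MG\,dv.$$
Divide by $t$ and let $t\to\infty$. The last term disappears, so no
uniform estimate of $G$ is required.
\end{proof}

\begin{lemma}\label{bounds}
Put $A=(n+1)\big(n+\frac{\mathrm F}{2V}\big)$. Then
$$0\leq u\leq A,\qquad|\nabla u|^2\leq2A,\qquad
\diam(M)\leq4\sqrt{2A}+\pi\sqrt{2n-1}.$$
\end{lemma}

\begin{proof}
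The first two bounds follow from (\ref{basic}) and Lemma \ref{mean}.
The third is Myers' argument, cf. \cite{FeGa}. Let
$\gamma:[0,L]\to M$ be a minimizing unit speed geodesic and let
$\phi(s)=\sin(\pi s/L)$. By the second variation formula and
(\ref{soliton}),
\begin{align*}
\frac{(2n-1)\pi^2}{2L}&\geq\int_0^L\phi^2\Ric(\gamma',\gamma')\,ds\\
&=\frac L2+\int_0^L(\phi^2)'(u\circ\gamma)'\,ds
\ \geq\ \frac L2-2\sqrt{2A}.
\end{align*}
So $L^2\leq4\sqrt{2A}\,L+(2n-1)\pi^2$, which gives the bound.
\end{proof}

By (\ref{volume}), $A$ is bounded in terms of $n$ and $\mathrm F$.

\subsection{Bounding the Ricci curvature after a conformal change}

Assume $n\geq2$ and, following \cite{Zh}, set
$\tilde g=e^{-\frac{u}{n-1}}g$. The formulas for a conformal change
\cite[1.159]{Be} give
$\triangle_{\tilde g}u=e^{\frac u{n-1}}(\triangle u-|\nabla u|^2)$
and
$$\Ric(\tilde g)=\Ric+\Hess u
+\frac{du\otimes du+(\triangle u-|\nabla u|^2)g}{2n-2}.$$
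Since $\triangle u-|\nabla u|^2=2n-2u$, the pair $(\tilde g,u)$
solves
\begin{equation}\label{system}
\left\{\begin{aligned}
\triangle_{\tilde g}u&=2(n-u)e^{\frac u{n-1}},\\
\Ric(\tilde g)&=\frac{du\otimes du}{2n-2}
+\frac{2n-1-u}{n-1}\,e^{\frac u{n-1}}\tilde g.
\end{aligned}\right.
\end{equation}
Lemma \ref{bounds} now bounds the Ricci curvature and the diameter of
$\tilde g$, and with (\ref{volume}) it bounds the volume from below.
By the Bishop-Gromov inequality there are $C,\kappa>0$, depending
only on $n$ and an upper bound for $\mathrm F$, such that
\begin{equation}\label{noncollapse}
|\Ric(\tilde g)|_{\tilde g}\leq C,\qquad
\Vol_{\tilde g}B_{\tilde g}(x,\lambda)\geq\kappa\lambda^{2n}
\quad(x\in M,\ 0<\lambda\leq1).
\end{equation}

\subsection{Limits under a two-sided Ricci bound}

For a limit $X$ of $m$-dimensional manifolds, $\mathcal R(X)$ denotes
the set of points all of whose tangent cones are $\mathbb R^m$, and
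$\mathcal S(X)$ denotes its complement. We write $C(Z)$ for the
metric cone over $Z$, and $\dim$ for Hausdorff dimension.

\begin{theorem}[Anderson, Colding, Cheeger-Colding]\label{structure}
Let $(N_j,h_j,p_j)$ be pointed closed connected Riemannian
$m$-manifolds with $|\Ric(h_j)|\leq C$ and
$\Vol B(p_j,1)\geq\kappa>0$. After passing to a subsequence, they
converge in the pointed Gromov-Hausdorff sense to a proper path
metric space $X$, and the following hold.
\begin{enumerate}
\item[(a)] $\mathcal R(X)$ is open and dense. It is an $m$-manifold
with a $C^{1,\alpha}$ Riemannian metric $h$, whose length metric is
the restriction of the distance of $X$. If $\sup|\Ric(h_j)|\to0$,
then $h$ is smooth and Ricci flat.
\item[(b)] There are open sets $U_j$ exhausting $\mathcal R(X)$ and
smooth embeddings $\psi_j:U_j\to N_j$ with $\psi_j^*h_j\to h$ in
$C^1_{loc}$. Points $x_j\in N_j$ converge to $x\in\mathcal R(X)$ if
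and only if $x_j\in\psi_j(U_j)$ for large $j$ and
$\psi_j^{-1}(x_j)\to x$. In that case, balls of a fixed radius about
the $x_j$ have harmonic coordinates in which $h_j$ and $h_j^{-1}$ are
uniformly bounded in $C^{1,\alpha}$.
\item[(c)] Each tangent cone of $X$ other than $\mathbb R^m$ has the
form $\mathbb R^k\times C(Z)$, where $k\leq m-2$ and $Z$ is a compact
path metric space with $\diam Z<\pi$. If $k\leq l$ for all these
cones, then $\dim\mathcal S(X)\leq l$.
\end{enumerate}
\end{theorem}

See \cite[\S\S 4--7]{ChCo1}, which builds on \cite{An, Co}. For the
assertion about the length metric, see \cite[\S 3]{ChCo2}.

\section{Proof of Theorem \ref{main}}

If $n=1$, each $M_i$ is the unit round sphere \cite{Ha} and there is
nothing to prove. Let $n\geq2$. From now on $C$ denotes constants
independent of the sequence indices. By (\ref{noncollapse}) and the
diameter bound, Theorem \ref{structure} gives a subsequence with
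$$(M_i,\tilde g_i)\stackrel{d_{GH}}{\longrightarrow}(Y,\tilde d),$$
where $Y$ is compact. We first show that the singular set of this
space has codimension at least 4. We return to the metrics $g_i$ in
\S 3.3.

\subsection{Tangent cones and blow-up limits}

By a \emph{blow-up limit} we mean a pointed Gromov-Hausdorff limit
$X$ of a sequence
$$(N_j,h_j,p_j)=(M_{i_j},\lambda_j^{-2}\tilde g_{i_j},p_j),
\qquad\lambda_j\to0.$$
By (\ref{noncollapse}), Theorem \ref{structure} applies to any such
sequence, and the metric $h$ on $\mathcal R(X)$ is smooth and Ricci
flat. A diagonal argument shows that the tangent cones of
$(Y,\tilde d)$, and those of any blow-up limit, are blow-up limits.
The main step is the following.

\begin{proposition}\label{cones}
Suppose that $X=\mathbb R^k\times C(Z)$ is a blow-up limit, where
$k\leq2n-2$ and $Z$ is a compact path metric space with
$\diam Z<\pi$. Then $k\leq2n-4$.
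\end{proposition}

On such a cone, let $z:X\to\mathbb R^k$ be the projection and let $r$
be the radial function of $C(Z)$. We may take the base point to be
$o=\{z=0,\,r=0\}$.

\begin{claim}\label{link}
If in addition $\dim\mathcal S(X)\leq k$, then
$\{r>0\}\subset\mathcal R(X)$. Moreover, $Z$ is a closed connected
Riemannian manifold of dimension $2n-k-1$, and
$h=|dz|^2+dr^2+r^2h_Z$ on $\{r>0\}$.
\end{claim}

\begin{proof}
The set $\mathcal S(X)$ is invariant under dilations and under
translations of $\mathbb R^k$. The orbit of a point with $r>0$ has
dimension $k+1$, so such a point is regular. By the cosine law of the
cone, $z$ and $r^2$ are locally polynomials in the squared distances
to finitely many nearby points. Hence $z^1,\dots,z^k,r$ are smooth on
$\{r>0\}$. Their gradients are the orthonormal velocities of the
translations and of the radial geodesics. So $Z=\{z=0,\,r=1\}$ is a
smooth submanifold, and flowing along these gradients puts $h$ in the
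stated form.
\end{proof}

\subsection{Slices and holonomy}

Suppose now that $X=\mathbb R^{2n-2}\times C(S_\theta)$ is a blow-up
limit, where $S_\theta$ is a circle of length $\theta$. Let $\psi_j$
be the embeddings of Theorem \ref{structure}(b). Put
$s=d(o,\cdot)=\sqrt{|z|^2+r^2}$, and consider the circles
$$\gamma_w=\{z=w,\ s=1\},\qquad w\in\mathbb R^{2n-2},\quad
|w|\leq\tfrac12.$$
Each goes once around the axis $\{r=0\}$. Their union $T$ is a
compact subset of $\{r>0\}$.

\begin{claim}\label{slice}
For each large $j$ there is $w_j$, with $|w_j|\leq\frac12$, such that
$\psi_j(\gamma_{w_j})$ is the boundary of a compact oriented surface
$\Sigma_j\subset N_j$ with $\Area_{h_j}(\Sigma_j)\leq C$.
\end{claim}

\begin{proof}
The map $\Phi=(z,s)$ is a submersion on $\{r>0\}$. It can be written
in terms of distance functions: if $e_1,\dots,e_{2n-2}$ are the unit
coordinate points of the axis, then
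$$s=d(o,\cdot),\qquad
z^a=\tfrac12\big(1+d(o,\cdot)^2-d(e_a,\cdot)^2\big).$$
In these formulas, replace $o$ by $p_j$ and $e_a$ by points of $N_j$
converging to $e_a$. Then replace each distance function by a smooth
function within $1/j$ of it whose gradient has norm at most 2. This
defines smooth maps $\Phi_j':N_j\to\mathbb R^{2n-2}\times\mathbb R$.
Fix a smooth function $0\leq\chi\leq1$, compactly supported in
$\{r>0\}$, which equals 1 on an open set $U\supset T$. Let
$\chi_j=\chi\circ\psi_j^{-1}$, extended by zero, and set
$$\Phi_j=(z_j,s_j)=\chi_j\,\Phi\circ\psi_j^{-1}+(1-\chi_j)\,\Phi_j'.$$
By Theorem \ref{structure}(b), $\Phi_j(x_j)\to\Phi(x)$ whenever
$x_j\to x$, and for large $j$
$$\{s_j\leq1\}\subset B(p_j,2),\qquad
|d\Phi_j|_{h_j}\leq C\ \text{ on }B(p_j,2).$$

The sets $\{|z_j|\leq\frac12,\ s_j=1\}$ can accumulate only on $T$,
so they lie in $\psi_j(U)$ for large $j$. There
$\Phi_j=\Phi\circ\psi_j^{-1}$. Consequently, for all
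$|w|\leq\frac12$, the point $(w,1)$ is a regular value of $\Phi_j$
with preimage $\psi_j(\gamma_w)$. By Sard's theorem almost every $w$
is also a regular value of $z_j$. For such $w$,
$$\Sigma_{j,w}=\{z_j=w,\ s_j\leq1\}$$
is a compact surface with boundary $\psi_j(\gamma_w)$. It is
orientable, since $N_j$ is oriented and $dz_j$ trivializes its normal
bundle. Finally, the coarea formula and Bishop's volume bound give
$$\int_{|w|\leq1/2}\Area_{h_j}(\Sigma_{j,w})\,dw
\leq\int_{B(p_j,2)}|dz_j|^{2n-2}\,dv_{h_j}\leq C.$$
Hence some regular value $w_j$ has the required property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cones}]
\emph{Suppose that $k=2n-2$.} By Theorem \ref{structure}(c),
$\dim\mathcal S(X)\leq2n-2$. So Claim \ref{link} applies, and
$Z=S_\theta$ with $0<\theta=2\diam Z<2\pi$. Take $w_j$ and $\Sigma_j$
from Claim \ref{slice}, and choose $x_j\in\gamma_{w_j}$. Along a
subsequence, $w_j\to w$ and $x_j\to x\in\gamma_w$. Write
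$g,u,\omega,\rho$ for the data of the unscaled soliton on $N_j$. By
Lemma \ref{bounds},
\begin{equation}\label{small}
g\leq C\lambda_j^2h_j,\qquad|du|_{h_j}=|d^cu|_{h_j}\leq C\lambda_j.
\end{equation}

Let $H_j$ be the parallel transport of $g$ around $\partial\Sigma_j$,
based at $\psi_j(x_j)$. It is complex linear. Its determinant is the
holonomy of the anticanonical bundle, whose curvature is
$-\sqrt{-1}\rho$. Thus
$\det_{\mathbb C}H_j=\exp\big(\sqrt{-1}\int_{\Sigma_j}\rho\big)$. By
(\ref{ricciform}), Stokes' theorem and (\ref{small}),
\begin{align*}
\Big|\int_{\Sigma_j}\rho\,\Big|
&=\Big|\int_{\Sigma_j}\omega-\frac12\int_{\partial\Sigma_j}d^cu\,\Big|\\
&\leq C\lambda_j^2\Area_{h_j}(\Sigma_j)
+C\lambda_j\Length_{h_j}(\partial\Sigma_j)\longrightarrow0.
\end{align*}
Therefore $\det_{\mathbb C}H_j\to1$.

We can also identify the limit of $H_j$. The metric
$\hat g_j=e^{\frac{u-u(p_j)}{n-1}}h_j$ is a constant multiple of $g$,
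so it has the same parallel transport. By (\ref{small}),
$\psi_j^*\hat g_j\to h$ in $C^1_{loc}$, and so the Christoffel
symbols converge uniformly near $T$. Hence $H_j$, pulled back by
$\psi_j$, converges to the holonomy $H$ of the flat cone around
$\gamma_w$. This is the identity on $\mathbb R^{2n-2}$ and a rotation
through $\pm\theta$ on the orthogonal plane.

The complex structures of $N_j$ at $\psi_j(x_j)$ are orthogonal, so
they subconverge to a complex structure on the vector space $T_xX$.
For this structure $H$ is complex linear and $\det_{\mathbb C}H=1$.
The fixed space of $H$ is then a complex subspace of complex
dimension at least $n-1$. As $H$ is unitary with determinant 1, its
remaining eigenvalue is 1 too. So $H$ is the identity, which
contradicts $0<\theta<2\pi$.

\emph{Suppose that $k=2n-3$.} The tangent cones of $X$ are blow-up
limits, so the previous case and Theorem \ref{structure}(c) give
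$\dim\mathcal S(X)\leq2n-3$. By Claim \ref{link}, $Z$ is a closed
connected surface. Its Gauss curvature is 1, because $h$ is Ricci
flat. A neighborhood of $Z$ in $X$ is the product of $Z$ with a ball,
and for large $j$ it is embedded by $\psi_j$ as an open subset of the
complex manifold $N_j$. Thus $Z$ is orientable. It is therefore the
unit round sphere, which contradicts $\diam Z<\pi$.
\end{proof}

\subsection{Regularity of the limit}

It remains to improve the convergence and to undo the conformal
change. We pass to subsequences freely.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal R$ and $\mathcal S$ be the regular and singular sets of
$(Y,\tilde d)$. By Theorem \ref{structure} and Proposition
\ref{cones}, $\mathcal S$ is closed and $\dim\mathcal S\leq2n-4$.

\emph{Smooth convergence.} In the harmonic charts of Theorem
\ref{structure}(b), $\tilde g_i$ is bounded in $C^{1,\alpha}$ and
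$u_i$ is bounded in $C^1$. In such a chart
$$\triangle_{\tilde g}=\tilde g^{ab}\partial_a\partial_b,\qquad
-2\Ric(\tilde g)_{cd}=\tilde g^{ab}\partial_a\partial_b\tilde g_{cd}
+Q_{cd}(\tilde g,\partial\tilde g),$$
with $Q$ a universal smooth function. The first equation of
(\ref{system}) and the Schauder estimates bound $u_i$ in
$C^{2,\alpha}$ on smaller balls. If $(\tilde g_i,u_i)$ is bounded in
$C^{l,\alpha}$ for some $l\geq1$, then $Q$ and the right sides of
(\ref{system}) are bounded in $C^{l-1,\alpha}$. Hence
$(\tilde g_i,u_i)$ is bounded in $C^{l+1,\alpha}$ on smaller balls.
So all derivatives are locally bounded. By the Cheeger-Gromov
compactness theorem \cite[Chapter 11]{Pet}, the embeddings $\psi_i$
can be chosen so that $\psi_i^*(\tilde g_i,u_i)$ converges smoothly
on $\mathcal R$ to a pair $(\tilde g_\infty,u_\infty)$.

It follows that $\psi_i^*g_i$ converges smoothly to
$g_\infty=e^{\frac{u_\infty}{n-1}}\tilde g_\infty$, and that
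$(g_\infty,u_\infty)$ satisfies (\ref{soliton}). The complex
structures $\psi_i^*J_i$ are orthogonal and parallel for
$\psi_i^*g_i$, so all their derivatives are locally bounded too. They
subconverge smoothly to a parallel orthogonal complex structure. Thus
$g_\infty$ is a shrinking K\"ahler-Ricci soliton.

\emph{The distance.} Write $g_i=a_i^2\tilde g_i$, where
$a_i=e^{\frac{u_i}{2n-2}}$, and let $d_i,\tilde d_i$ be the two
distance functions on $M_i$. The $a_i$ are uniformly Lipschitz and
$1\leq a_i\leq C$. A minimizing geodesic of either metric from $x$ to
$y$ stays within distance $C\tilde d_i(x,y)$ of $x$. Therefore
\begin{equation}\label{distance}
\tilde d_i\leq d_i\leq C\tilde d_i,\qquad
|d_i(x,y)-a_i(x)\tilde d_i(x,y)|\leq C\tilde d_i(x,y)^2.
\end{equation}
By the Arzel\`a-Ascoli theorem, $a_i$ and $d_i$ subconverge uniformly
to a Lipschitz function $a$ and a metric $d$ on $Y$, and
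(\ref{distance}) holds for $a,d,\tilde d$. In particular
$(M_i,g_i)\stackrel{d_{GH}}{\longrightarrow}(Y,d)$, so $(Y,d)$ is a
compact path metric space. On the $\epsilon$-ball about any point
$x$, (\ref{distance}) gives $d=(1+O(\epsilon))\,a(x)\tilde d$. Hence
$d$ and $\tilde d$ have the same tangent cones, the same singular set
and the same Hausdorff dimensions. Also, the $d$-length of a curve in
$\mathcal R$ is its $g_\infty$-length.

Finally, we check that $d(x,y)$ is the infimum of the lengths of
curves in $\mathcal R$ joining $x,y\in\mathcal R$. Since $\mathcal R$
is dense, for each integer $q\geq1$ there are points
$x=x_0,\dots,x_q=y$ in $\mathcal R$ with
$d(x_l,x_{l+1})\leq d(x,y)/q+q^{-2}$. By Theorem
\ref{structure}(a), we can join $x_l$ to $x_{l+1}$ in $\mathcal R$ by
a curve of $\tilde g_\infty$-length at most
$\tilde d(x_l,x_{l+1})+q^{-2}$. By (\ref{distance}), its
$g_\infty$-length is at most $d(x_l,x_{l+1})+Cq^{-2}$. The total
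length is at most $d(x,y)+C/q$. Letting $q\to\infty$ shows that $d$
is the length metric of $g_\infty$ on $\mathcal R$.
\end{proof}

We close with a comment on the K\"ahler-Ricci flow.

\begin{remark}
The proof of Proposition \ref{cones} uses only (\ref{ricciform}),
(\ref{noncollapse}) and the bounds on $u$ and $|\nabla u|$. These
also hold for the time slices of the K\"ahler-Ricci flows considered
in \cite[\S 4]{TiZh}, so the same argument gives the codimension
estimate there. We do not treat the other assertions of that section,
which depend on Perelman's estimates for the flow.
\end{remark}

\begin{thebibliography}{99}

\bibitem{An} M. T. Anderson, \emph{Convergence and rigidity of
manifolds under Ricci curvature bounds}, Invent. Math. 102 (1990),
429--445.

\bibitem{Be} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{BlJo} H. Blum and M. Jonsson, \emph{Thresholds, valuations,
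and K-stability}, Adv. Math. 365 (2020), 107062.

\bibitem{BHJ} S. Boucksom, T. Hisamoto and M. Jonsson, \emph{Uniform
K-stability, Duistermaat-Heckman measures and singularities of
pairs}, Ann. Inst. Fourier 67 (2017), 743--841.

\bibitem{Ch} J. Cheeger, \emph{Integral bounds on curvature, elliptic
estimates and rectifiability of singular sets}, Geom. Funct. Anal. 13
(2003), 20--72.

\bibitem{ChCo1} J. Cheeger and T. H. Colding, \emph{On the structure
of spaces with Ricci curvature bounded below. I}, J. Differential
Geom. 46 (1997), 406--480.

\bibitem{ChCo2} J. Cheeger and T. H. Colding, \emph{On the structure
of spaces with Ricci curvature bounded below. II}, J. Differential
Geom. 54 (2000), 13--35.

\bibitem{ChCoTi} J. Cheeger, T. H. Colding and G. Tian, \emph{On the
singularities of spaces with bounded Ricci curvature}, Geom. Funct.
Anal. 12 (2002), 873--914.

\bibitem{ChNa} J. Cheeger and A. Naber, \emph{Regularity of Einstein
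manifolds and the codimension 4 conjecture}, Ann. of Math. 182
(2015), 1093--1165.

\bibitem{ChDo} X. X. Chen and S. K. Donaldson, \emph{Integral bounds
on curvature and Gromov-Hausdorff limits}, J. Topol. 7 (2014);
arXiv:1112.1594.

\bibitem{Co} T. H. Colding, \emph{Ricci curvature and volume
convergence}, Ann. of Math. 145 (1997), 477--501.

\bibitem{FeGa} M. Fern\'andez-L\'opez and E. Garc\'{\i}a-R\'{\i}o,
\emph{A remark on compact Ricci solitons}, Math. Ann. 340 (2008),
893--896.

\bibitem{GPSS} B. Guo, D. H. Phong, J. Song and J. Sturm,
\emph{Compactness of K\"ahler-Ricci solitons on Fano manifolds},
arXiv:1805.03084.

\bibitem{Ha} R. S. Hamilton, \emph{The Ricci flow on surfaces},
Contemp. Math. 71 (1988), 237--262.

\bibitem{Iv} T. Ivey, \emph{Ricci solitons on compact
three-manifolds}, Differential Geom. Appl. 3 (1993), 301--307.

\bibitem{LLW} H. Li, Y. Li and B. Wang, \emph{On the structure of
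Ricci shrinkers}, J. Funct. Anal. 280 (2021); arXiv:1809.04049.

\bibitem{Pe} G. Perelman, \emph{The entropy formula for the Ricci
flow and its geometric applications}, arXiv:math/0211159.

\bibitem{Pet} P. Petersen, \emph{Riemannian geometry}, third edition,
Springer, 2016.

\bibitem{PSS} D. H. Phong, J. Song and J. Sturm, \emph{Degeneration
of K\"ahler-Ricci solitons on Fano manifolds}, arXiv:1211.5849.

\bibitem{SeTi} N. Sesum and G. Tian, \emph{Bounding scalar curvature
and diameter along the K\"ahler Ricci flow (after Perelman)}, J.
Inst. Math. Jussieu 7 (2008), 575--587.

\bibitem{TiZh} G. Tian and Z. L. Zhang, \emph{Degeneration of
K\"ahler-Ricci solitons}, Int. Math. Res. Not. (2012);
arXiv:1006.1577.

\bibitem{WaZh} F. Wang and X. H. Zhu, \emph{Structure of spaces with
Bakry-\'Emery Ricci curvature bounded below}, arXiv:1304.4490.

\bibitem{ZhJ} J. Zhang, \emph{Some uniform estimates for
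K\"ahler-Ricci shrinkers}, arXiv:2608.30779.

\bibitem{Zh} Z. L. Zhang, \emph{Degeneration of shrinking Ricci
solitons}, Int. Math. Res. Not. (2010), 4137--4158.

\end{thebibliography}

\end{document}
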